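\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}

\title{Hopsets with Constant Hopbound: A Proof by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\beta,\eps)$-hopset of a weighted undirected graph is a set of additional edges that lets every distance be approximated within a factor of $1+\eps$ by a path of at most $\beta$ edges. Elkin and Neiman (2016) proved that sparse hopsets with constant $\beta$ exist and can be built efficiently. The simplest proofs known to us, by Huang and Pettie and by Elkin and Neiman (2017), analyze the Thorup--Zwick emulator through an induction with two possible outcomes, applied to segments of a shortest path.

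We give a shorter proof of the full theorem, including its running time. The stretch analysis is one averaging argument: a walk that meets one level of the Thorup--Zwick hierarchy every $h$ hops can be made to meet the next level every $O(h/\eps)$ hops, while its length grows by a factor of $1+\eps$. The same argument gives parallel, streaming and distributed constructions that use no distance scales.
\end{abstract}

\section{Introduction}

\subsection{Setting and Main Result}

Let $G=(V,E,\omega)$ be an undirected graph with $n$ vertices and positive edge weights. For a set $H$ of weighted edges on $V$, write $d^{(\beta)}_{G\cup H}(u,v)$ for the least length of a $u$--$v$ path in $G\cup H$ with at most $\beta$ edges, or \emph{hops}. We call $H$ a \emph{$(\beta,\eps)$-hopset}, and $\beta$ its \emph{hopbound}, if
\[
d_G(u,v)~\le~ d^{(\beta)}_{G\cup H}(u,v)~\le~(1+\eps)\,d_G(u,v)\qquad\text{for all } u,v\in V.
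\]
Cohen \cite{C00} defined hopsets and constructed sparse ones with polylogarithmic hopbound. The main theorem of Elkin and Neiman makes the hopbound independent of $n$.

\begin{theorem}[{\cite[Theorems 3.8 and 4.6]{EN16}}]\label{thm:EN}
Let $2\le\kappa\le(\log n)/4$, $1/\kappa\le\rho<1/2$ and $0<\eps\le1$. A $(\beta,\eps)$-hopset of expected size $O(n^{1+1/\kappa}\log n)$, with
\[
\beta=O\left(\frac{\log\kappa+1/\rho}{\eps}\right)^{\log\kappa+1/\rho},
\]
can be constructed in expected time $O((|E|+n\log n)\cdot n^\rho/\rho\cdot\log n)$.
\end{theorem}

When running time is not a concern, the hopbound improves to $O((\log\kappa)/\eps)^{\log\kappa}$.

The original proof builds a separate hopset for each distance scale, and then removes the dependence on the aspect ratio by contracting edges. Huang and Pettie \cite{HP19} and Elkin and Neiman \cite{EN17} independently found a much simpler route. They showed that the emulator of Thorup and Zwick \cite{TZ06} is already a hopset, for all $\eps$ at once, and they saved the factor $\log n$ in the size. Theirs are the simplest proofs that we know of; see also the survey \cite{EN20} and the framework of \cite{NS22}. The recent reduction from emulators to hopsets of Aeri, Forster and Grilnberger \cite{AFG26} has a logarithmic factor in its hopbound, so it does not give Theorem~\ref{thm:EN}.

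We keep the Thorup--Zwick construction and replace its analysis. The result is Theorem~\ref{thm:main}, which contains both Theorem~\ref{thm:EN} and the existential bound, and saves a factor of $\log n$ in size and time. Our contribution is the proof, and specifically Lemma~\ref{lm:lift}. The only outside result that the proof uses is the running time of Dijkstra's algorithm. Table~\ref{tab:proofs} compares the arguments.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Reference & Construction & Stretch analysis\\
\hline
\cite{EN16} & superclustering, one hopset per scale & induction on segments; aspect ratio reduction\\
\hline
\cite{HP19,EN17} & Thorup--Zwick emulator & induction on segments, with two outcomes\\
\hline
This paper & Thorup--Zwick emulator & one averaging step, repeated\\
\hline
\end{tabular}
\caption{Proofs of the hopbound $O((\log\kappa)/\eps)^{\log\kappa}$.}\label{tab:proofs}
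\end{table}

\subsection{Other Computational Models}

The parallel, streaming and distributed algorithms of \cite{EN16} construct the hopset of each scale from those of lower scales. Errors accumulate along the way, and a constant hopbound costs $n^{\Omega(1)}$ parallel time. In \cite{EN17} this was reduced to $O((\log n)/\eps)^{\log\kappa+1/\rho+O(1)}$.

Our lemma handles one level of the hierarchy at a time, so these algorithms can do without scales as well. For constant $\kappa,\rho,\eps$ we obtain constant hopbound in $O(\log^2 n)$ EREW PRAM time, or in $O(1)$ passes over a stream (Theorem~\ref{thm:models}). This part is not needed for Theorem~\ref{thm:EN}. We do not revisit the low-space streaming variant, the path-reporting variants or the applications in \cite{EN16}.

\subsection{Overview of Techniques}

The construction samples sets $V=A_0\supseteq A_1\supseteq\dots\supseteq A_{\ell+1}=\emptyset$. Each $x\in A_i$ is joined to its \emph{pivot}, a nearest vertex of $A_{i+1}$, and to all vertices of $A_i$ that are closer than the pivot.

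The analyses of \cite{HP19,EN17} prove that for a pair $u,v$, either some path with few hops approximates $d_G(u,v)$, or some short path with few hops leads from $u$ to $A_{i+1}$. The inductive step cuts a shortest path into short segments and single edges. It finds the first and last segments for which the first outcome fails, and asks whether the $A_i$-vertices reached from them are adjacent. In each case it assembles a new path and bounds its hops and its length.

We instead follow a single $u$--$v$ walk up the hierarchy. Let $x_1,x_2,\dots$ be its visits to $A_i$. If the construction joined $x_j$ to $x_{j+2}$, we skip $x_{j+1}$. Once nothing can be skipped, the pivot of $x_j$ is no farther from it than $x_{j+2}$ is. Going to the pivot and back at \emph{every} $x_j$ would therefore add at most four times the length of the walk. Doing so at every $t$-th one, with the best offset, adds a $4/t$ fraction. The new walk visits $A_{i+1}$ regularly, and we repeat. There are no distance thresholds, additive errors or failed segments to track.

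Several ingredients are borrowed. The construction and the bounds on its size and time follow \cite{TZ05,TZ06}, with sampling rates that are capped as in \cite{EN16} and tuned in the manner of \cite{HP19}. Skipping a vertex whose two neighbors on a path are adjacent is familiar from exact hopsets \cite{SS99,N14}. Taking the cheapest residue class is the shifting idea of \cite{HM85,B94}. Moving to a smaller sampled set one level at a time also underlies low-hop emulators \cite{ASZ20,CQ26}, which lose a constant factor in stretch at each level. The truncated searches of Section~\ref{sec:models} come from \cite{LP13,CDKL19}.

\section{Preliminaries}

Logarithms are to base 2, and $n\ge 2$. We write $d=d_G$ and $d(v,A)=\min_{a\in A}d(v,a)$, with $d(v,\emptyset)=\infty$. A \emph{walk} may repeat vertices and edges. Every walk contains a path with the same endpoints that is no longer and has no more hops.

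A \emph{visit} of a walk to $A\subseteq V$ is an occurrence of a vertex of $A$ on the walk. If there are $q$ visits, they cut the walk into $q+1$ \emph{pieces}, of which the first and the last may have no edges. The \emph{$A$-gap} of the walk is the largest number of edges in a piece. Thus the $V$-gap is at most 1, and the $\emptyset$-gap is the number of hops.

\section{Hopsets}

\subsection{The Centralized Construction}\label{sec:cent}

Fix $\kappa\ge2$ and $1/\kappa\le\rho\le1$. Put
\[
s_i=2\,n^{\min\{2^i/\kappa,\ \rho\}},
\]
and let $\ell$ be the least positive integer with $s_0s_1\cdots s_\ell\ge n$. Let $A_0=V$. For $i<\ell$, form $A_{i+1}$ by keeping each vertex of $A_i$ independently with probability $1/s_i$. Let $A_{\ell+1}=\emptyset$. For $v\in V$ and $0\le i\le\ell$, define the \emph{bunch}
\[
B_i(v)=\{y\in A_i:\ d(v,y)<d(v,A_{i+1})\}.
\]
If $d(v,A_{i+1})<\infty$, the \emph{pivot} $p_i(v)$ is a vertex of $A_{i+1}$ nearest to $v$.

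The set $H_i$ joins each $x\in A_i$ to every vertex of $B_i(x)$, and to $p_i(x)$ if it exists. An edge $(x,y)$ gets weight $d(x,y)$. Loops are omitted, and a step from a vertex to itself uses no edge. The hopset is $H=H_0\cup\dots\cup H_\ell$. Adding it to $G$ shortens no distance.

The first two lemmas are standard, and we prove them for completeness.

\begin{lemma}\label{lm:size}
We have $\E|B_i(v)|\le s_i$ for all $v$ and $i$, and $\E|H|\le4n^{1+1/\kappa}$.
\end{lemma}
\begin{proof}
Let $n_i=\E|A_i|=n/(s_0\cdots s_{i-1})$. For $i<\ell$, condition on $A_i$ and list it by distance from $v$. All of $B_i(v)$ precedes the first sampled vertex, so $|B_i(v)|+1$ is dominated by a geometric variable of mean $s_i$. This gives the first bound, and also $\E|H_i|\le n_is_i$. For $i=\ell$, the choice of $\ell$ gives $\E|B_\ell(v)|\le n_\ell\le s_\ell$ and $\E|H_\ell|\le\E\binom{|A_\ell|}{2}\le n_\ell^2\le n_\ell s_\ell$.

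Since $s_{i+1}\le s_i^2/2$, we have $n_{i+1}s_{i+1}\le n_is_i/2$. Hence $\E|H|\le2n_0s_0=4n^{1+1/\kappa}$.
\end{proof}

\begin{lemma}\label{lm:time}
The set $H_i$ can be computed in expected time $O((|E|+n\log n)\cdot s_i)$.
\end{lemma}
\begin{proof}
One Dijkstra exploration from the set $A_{i+1}$ finds all the pivots and the values $r(v)=d(v,A_{i+1})$. For $y\in A_i$, let $C(y)=\{v: d(y,v)<r(v)\}=\{v:y\in B_i(v)\}$. If $v\in C(y)$ and $w$ lies on a shortest $y$--$v$ path, then $w\in C(y)$, because
\[
d(y,w)=d(y,v)-d(w,v)<r(v)-d(w,v)\le r(w).
\]
So an exploration from $y$ that accepts a label for $v$ only when it is below $r(v)$ finds exactly $C(y)$, with correct distances. We run it from every $y\in A_i$, which yields all the bunches. With Fibonacci heaps \cite{FT87}, an exploration spends $O(\log n+\deg(v))$ amortized time on each vertex $v$ that it finds. The vertex $v$ is found $|B_i(v)|$ times, and Lemma~\ref{lm:size} completes the proof.
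\end{proof}

We turn to the stretch and the hopbound. The next lemma holds for every outcome of the sampling.

\begin{lemma}\label{lm:lift}
Let $h,t\ge1$ be integers, and let $W$ be a $u$--$v$ walk in $G\cup H$ of length at most $L$ and $A_i$-gap at most $h$.
\begin{enumerate}
\item If $i<\ell$, then $G\cup H$ has a $u$--$v$ walk of length at most $(1+4/t)L$ and $A_{i+1}$-gap at most $(t+3)h$.
\item If $i=\ell$, then $G\cup H$ has a $u$--$v$ walk of length at most $L$ with at most $3h$ hops.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_q$ be the visits of $W$ to $A_i$, in order. If $x_{j+2}\in B_i(x_j)$ for some $j$, replace the subwalk between these two visits by the step $x_j\to x_{j+2}$ in $H_i$. This preserves the hypotheses and decreases $q$. We may therefore assume that
\begin{equation}\label{eq:key}
d(x_j,A_{i+1})\le d(x_j,x_{j+2})\qquad\text{for } 1\le j\le q-2.
\end{equation}
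If $i=\ell$, the left side is infinite. So $q\le2$, and $W$ has at most three pieces.

Now let $i<\ell$. Each piece of $W$ lies between $x_j$ and $x_{j+2}$ for at most two values of $j$, so \eqref{eq:key} gives
\[
\sum_{j=1}^{q-2}d(x_j,A_{i+1})\le2L .
\]
Split $\{1,\dots,q-2\}$ into its $t$ residue classes modulo $t$. One of them, $J$, contributes at most $2L/t$ to this sum. For each $j\in J$, insert the detour $x_j\to p_i(x_j)\to x_j$ into $W$. The length grows by at most $4L/t$.

Between consecutive inserted pivots there are $t$ pieces of $W$ and at most two new edges. Before the first pivot, and after the last, there are at most $t+2$ pieces and one new edge. If $J$ is empty, then $q-2<t$ and all of $W$ has at most $t+2$ pieces. So the $A_{i+1}$-gap is at most $(t+3)h$.
\end{proof}

\begin{theorem}\label{thm:main}
The set $H$ has expected size at most $4n^{1+1/\kappa}$. For every $0<\eps\le1$ it is a $(\beta,\eps)$-hopset with $\beta\le3(12\ell/\eps)^\ell$. Moreover:
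\begin{enumerate}
\item If $\rho\le1/2$ and $\kappa\le\log n$, then $\ell\le\log\kappa+1/\rho$, and $H$ is computed in expected time $O((|E|+n\log n)\cdot n^\rho/\rho)$.
\item If $\rho=1$ and $\kappa$ is an integer, then $\ell\le\lfloor\log\kappa\rfloor$.
\end{enumerate}
\end{theorem}
\begin{proof}
The size bound is Lemma~\ref{lm:size}. Let $t=\lceil8\ell/\eps\rceil$, and take a shortest $u$--$v$ path in $G$. Its $A_0$-gap is at most 1. Applying Lemma~\ref{lm:lift} for $i=0,1,\dots,\ell$ turns it into a walk with at most $\beta=3(t+3)^\ell\le3(12\ell/\eps)^\ell$ hops, of length at most
\[
(1+4/t)^\ell\,d(u,v)\le e^{\eps/2}\,d(u,v)\le(1+\eps)\,d(u,v).
\]

For the first item, let $a=\lceil\log(\kappa\rho)\rceil$. We have $s_i=2n^\rho$ for $i\ge a$, so
\[
\ell\le a+\lceil1/\rho\rceil-1<\log(\kappa\rho)+1/\rho+1\le\log\kappa+1/\rho .
\]
The terms $s_0,\dots,s_{a-1}$ are below $2n^\rho$, and each is at least twice its predecessor because $n^{1/\kappa}\ge2$. Hence $\sum_{i\le\ell}s_i\le4n^\rho+2n^\rho\lceil1/\rho\rceil$, and Lemma~\ref{lm:time} gives the running time.

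For the second item, $k=\lfloor\log\kappa\rfloor$ satisfies $s_0\cdots s_k\ge n^{(2^{k+1}-1)/\kappa}\ge n$.
\end{proof}

The first item proves Theorem~\ref{thm:EN}, and the second proves the existential bound.

\subsection{Parallel, Streaming and Distributed Implementations}\label{sec:models}

We use the models of \cite{EN16}. A memory word or a message holds $O(1)$ vertex names and distances. In the CONGEST model, $G$ is a virtual graph on $n$ of the nodes of a network of hop-diameter $D$, and each vertex knows its edges in $G$. Assume that $\rho\le1/2$ and $\kappa\le\log n$. Fix $\eps$, let $t$ and $\beta$ be as in the proof of Theorem~\ref{thm:main}, and put $h_i=(t+3)^i$.

Exact distances are expensive in these models, so we build level $i$ from hop-limited ones. Let $G_i=G\cup H_0\cup\dots\cup H_{i-1}$, and let $M_i(x,y)=d^{(h_i)}_{G_i}(x,y)$ for $x,y\in A_i$. Let $d_i\ge d$ be the shortest path metric on $A_i$ with edge lengths $M_i$. Define the bunches and pivots of the vertices of $A_i$, and the weighted set $H_i$, as before but with $d_i$ in place of $d$.

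The size bound is unchanged, since $d_i$ is determined before $A_{i+1}$ is sampled. The proof of Lemma~\ref{lm:lift} needs only that a subwalk between visits $x$ and $y$ has length at least $d_i(x,y)$. This holds for any walk in $G_i$ of $A_i$-gap at most $h_i$, and the triangle inequality preserves it when a subwalk is replaced by an edge of $H_i$. The resulting walk lies in $G_{i+1}$, as the next level requires. So the new $H$ is again a $(\beta,\eps)$-hopset of expected size at most $4n^{1+1/\kappa}$.

Let $b_i=\lceil c\,s_i\ln n\rceil$ for a large constant $c$. With high probability (whp), $H_i$ can be read off from the $b_i$ vertices of $A_i$ that are $d_i$-nearest to each $x\in A_i$. Indeed, for $i<\ell$ a list of $b_i$ vertices misses $A_{i+1}$ with probability at most $n^{-c}$, and $|A_\ell|\le b_\ell$ whp by Chernoff's bound.

To compute these lists, let $\star$ denote the min-plus product. For a matrix $Y$ with columns indexed by $A_i$, let $[Y]$ keep the $b_i$ smallest entries of each row, breaking ties by column name, and set the rest to $\infty$.

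\begin{claim}\label{cl:trunc}
We have $[X\star Y]=[X\star[Y]]$. If $M$ has zero diagonal and positive entries elsewhere, then $[M\star M]=[[M]\star[M]]$.
\end{claim}
\begin{proof}
Truncating a factor can only increase the entries of a product. So it suffices to show that a finite entry $(x,z)$ that is kept in the product, and is attained through $y$, uses only kept entries of the truncated factors. If $Y(y,z)$ is not kept, then $b_i$ columns precede $z$ in row $y$ of $Y$. They also precede $z$ in row $x$ of $X\star Y$, a contradiction. This covers the right factor in both identities.

If $M(x,y)$ is not kept, then $b_i$ columns precede $y$ in row $x$ of $M$. Now $M\star M\le M$ entrywise, while $(M\star M)(x,z)>M(x,y)$ unless $z=y$. So these columns precede $z$ in row $x$ of $M\star M$, again a contradiction.
\end{proof}

Let $X$ be the weight matrix of $G_i$, with zero diagonal. Start from the $V\times A_i$ matrix $Y$ that has $Y(y,y)=0$ and is infinite elsewhere, and perform $h_i$ \emph{Bellman--Ford steps} $Y\leftarrow[X\star Y]$. By Claim~\ref{cl:trunc}, the rows indexed by $A_i$ now form $M=[M_i]$. Then $\lceil\log n\rceil$ \emph{squaring steps} $M\leftarrow[M\star M]$ produce $[d_i]$. Over all levels there are $\sum_ih_i\le\beta$ Bellman--Ford steps.

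\begin{theorem}\label{thm:models}
Let $2\le\kappa\le\log n$, $1/\kappa\le\rho\le1/2$ and $0<\eps\le1$. A $(\beta,\eps)$-hopset of expected size $O(n^{1+1/\kappa})$, with $\beta$ as in Theorem~\ref{thm:EN}, can be computed whp
\begin{enumerate}
\item in the streaming model, with $\beta$ passes and space $O(n^{1+\rho}\log n)$;
\item in the Congested Clique model, in $O(\beta n^\rho\log n)$ rounds;
\item in the CONGEST model, in $O(\beta(D+n^{1+\rho}\log n))$ rounds;
\item in the EREW PRAM model, in time $O((\beta+\ell\log n)\log n)$, with $O((|E|+n^{1+1/\kappa}\log n)\,n^\rho\log n)$ processors.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $b_i=O(n^\rho\log n)$. By Chernoff's bound, whp $|A_i|=O(n_i+\log n)$ for all $i$, and so $|H|\le\sum_i|A_i|b_i=O(n^{1+1/\kappa}\log n)$.

In a stream, we store $H$ and the old and new rows of $Y$. A Bellman--Ford step is one pass, during which each vertex retains the best $b_i$ columns seen so far. Squaring is done in memory, row by row.

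In the distributed models, the vertices broadcast their rows of $Y$ after every Bellman--Ford step, and their sampling bits once per level. A step takes $O(b_i)$ rounds in the clique, and $O(D+nb_i)$ rounds by pipelining over a BFS tree in CONGEST. Squaring is done locally.

On a PRAM, a Bellman--Ford step generates $O((n+|E|+|H|)b_i)$ triples (row, column, value), and a squaring step generates at most $|A_i|b_i^2$. Forming the triples and selecting the best ones takes a constant number of sorts and prefix computations. Each takes $O(\log n)$ time with one processor per triple \cite{C88}.
\end{proof}

\end{document}
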